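# Computable copies of Lebesgue spaces up to isomorphism, quasi-isometry and uniform homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNicholl, and Xie and Zhao, determined which separable $L^p$-spaces are linearly isometric to computable Banach spaces. We solve the corresponding problems for isomorphism, quasi-isometry, uniform homeomorphism and coarse equivalence. For the first two, an infinite-dimensional separable $L^p$-space has a computable copy exactly when $p$ is computable or $p<2$ is right-c.e. The linear distortion can then be arbitrarily close to $1$, even when no isometric copy exists. For the last two, it has a computable copy exactly when $p\le2$ is $\Delta^0_2$ or $p>2$ is left-c.e.

## 1. Introduction

A metric space is *computable* if it is complete and has a dense sequence $(a_i)$ whose distances are uniformly computable. A real or complex Banach space is *computable* if it has a linearly dense sequence whose rational linear combinations have uniformly computable norms. A real number is *left-c.e.*, *right-c.e.* or $\Delta^0_2$ if it is the limit of a computable sequence of rationals that is increasing, decreasing or arbitrary, respectively.

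A map $f$ is *coarse Lipschitz* if $d(fx,fy)\le Kd(x,y)+K$ for some $K$. It is a *quasi-isometric embedding* if also $d(fx,fy)\ge d(x,y)/K-K$, and a *quasi-isometry* if moreover its image is $K$-dense. It is a *coarse equivalence* if its image is $K$-dense for some $K$, and a sequence $d(x_n,y_n)$ is bounded exactly when $d(fx_n,fy_n)$ is.

### Previous results

Suppose an $L^p$-space of dimension at least two is computable. Brown, McNicholl and Melnikov [BMM] showed that $p$ is right-c.e. if $p\le2$. McNicholl [M] showed that $p$ is computable if $p\ge2$ or the dimension is finite. He conjectured that every infinite-dimensional separable $L^p$-space is computable when $p\in[1,2]$ is right-c.e.

Xie and Zhao [XZ] recently completed the isometric classification. They proved the conjecture for $L^p=L^p[0,1]$, and showed that an atom in the measure space forces $p$ to be computable. So the conjecture fails for $\ell^p$. All these results concern linearly isometric copies.

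### New results

Throughout, $X$ is an infinite-dimensional separable real or complex $L^p$-space, with $1\le p<\infty$.

**Theorem A.** *The following are equivalent.*

1. *$p$ is computable, or $p<2$ and $p$ is right-c.e.*
2. *For every $\varepsilon>0$, $X$ is $(1+\varepsilon)$-isomorphic to a computable Banach space.*
3. *$X$ is isomorphic to a computable Banach space.*
4. *$X$ is quasi-isometric to a computable metric space.*

**Theorem B.** *The following are equivalent.*

1. *$p\le2$ and $p$ is $\Delta^0_2$, or $p>2$ and $p$ is left-c.e.*
2. *Some bijection from a computable metric space onto $X$ is both a uniform homeomorphism and a coarse equivalence.*
3. *$X$ is uniformly homeomorphic to a computable metric space.*
4. *$X$ is coarsely equivalent to a computable metric space.*

The exponents admitting computable copies are therefore as follows.

| Equivalence | $1<p<2$ | $p>2$ | Source |
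|---|---|---|---|
| linear isometry, with atoms | computable | computable | [M], [XZ] |
| linear isometry, atomless | right-c.e. | computable | [BMM], [M], [XZ] |
| isomorphism, bi-Lipschitz, quasi-isometry | right-c.e. | computable | Theorem A |
| uniform, coarse | $\Delta^0_2$ | left-c.e. | Theorem B |

Theorem A shows that McNicholl's conjecture holds up to arbitrarily small distortion. It also shows that, in infinite dimensions, his theorem for $p>2$ needs neither the exact norm nor the linear structure. Theorem B determines how much of that theorem survives in the uniform and coarse categories.

Each construction below guesses the exponent and, after a wrong guess, re-embeds the finite part already built. The main difficulty is to make these corrections stop. In two of the constructions, they stop because of efficient dimension bounds and the divergence of $\sum 1/(i\log i)$.

If $p$ is computable, all the conditions in both theorems hold. We may therefore assume from now on that $p$ is irrational.

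## 2. Tools

Put $\lg n=\lceil\log_2(2n)\rceil$. For $1\le q\le r$ and vectors with $n$ coordinates,

$$\|x\|_r\le\|x\|_q\le n^{r-q}\|x\|_r\le e^{(r-q)\lg n}\|x\|_r. \tag{1}$$

We use the following known results. The first two are classical; see [AK].

**F1.** $X$ is isometric to $\ell^p$, $L^p$, $\ell^p\oplus_pL^p$ or some $\ell^p_n\oplus_pL^p$. As a real space it is isomorphic to real $\ell^p$ or real $L^p$. For $1<p<\infty$ and positive integers $n_k$, there are isomorphisms

$$X\oplus\ell^p\cong X,\qquad L^p\oplus\ell^2\cong L^p,\qquad \Big(\sum\nolimits_k\ell^2_{n_k}\Big)_p\cong\ell^p .$$

**F2.** If $1\le q\le r\le2$, then $L^r$ embeds linearly and isometrically in $L^q$. If $\ell^p$ embeds isomorphically in an $L^q$-space with $1<q<\infty$, then $p=q$, $p=2$, or $q<p<2$.

**F3.** There is an absolute integer constant $C_0$ with the following property. For $1\le q\le2$ and $0<\eta<1$, every $n$-dimensional subspace of $L^q$ embeds linearly in $\ell^q_N$ with distortion less than $e^\eta$ whenever $N\ge C_0n(\lg n/\eta)^5$.

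Bounds of this kind are due to Bourgain, Lindenstrauss and Milman [BLM] and to Talagrand [T]. The stated form, for both scalar fields, follows from [JLLS, Theorem 1.3]. Approximate by simple functions and apply that theorem to the moduli of the coordinates; its smoothness hypothesis is Clarkson's inequality.

**F4** (Heinrich–Mankiewicz [HM]; see also [Be, §4]). Let $Z$ be separable and reflexive, and let $Y$ be reflexive. If there is a bi-Lipschitz embedding $Z\to Y$, then $Z$ is isomorphic to a subspace of $Y$. If the embedding has a Lipschitz left inverse, the subspace can be chosen complemented.

**F5** (Mendel–Naor [MN, §4]). For $p\ge2$ there is $\Gamma\ge1$ such that, whenever $4\mid m$ and $m\ge\Gamma n^{1/p}$, every $F:\mathbb Z_m^n\to L^p$ satisfies

$$\sum_{j=1}^n\mathbb E_z\|F(z+\tfrac m2e_j)-F(z)\|^p\le\Gamma^pm^p\,\mathbb E_{z,\zeta}\|F(z+\zeta)-F(z)\|^p .$$

Here $z\in\mathbb Z_m^n$ and $\zeta\in\{-1,0,1\}^n$ are uniformly distributed.

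**F6** (Xie–Zhao [XZ]). If $1<p<2$ is right-c.e., then real and complex $L^p$ are computable Banach spaces. We use this only at the end of Section 3.

**Lemma 2.1.** *Suppose positive integers $n_i$ satisfy $n_{i+1}\le n_i(2i\lg n_i)^C$ for all large $i$, where $C$ is a constant. Then $\sum_i1/\lg n_i=\infty$.*

*Proof.* Put $l_i=\lg n_i$. Then $l_{i+1}\le l_i+C'\log(2il_i)$. Hence $\sqrt{l_{i+1}}\le\sqrt{l_i}+O(\log 2i)$, so $l_i$ is bounded by a polynomial in $i$. Substituting back gives $l_{i+1}\le l_i+O(\log2i)$. Thus $l_i=O(i\log 2i)$. ∎

## 3. Almost isometric copies

We prove (1)⇒(2) of Theorem A. Let $\mathbb F$ be the scalar field.

For a finite-dimensional normed space $T$, let $\operatorname{ld}_q(T)$ be the infimum of the logarithms of the distortions of linear embeddings $T\to L^q$. For $1\le q\le r\le2$, F2 and (1) give

$$\operatorname{ld}_q(T)\le\operatorname{ld}_r(T),\qquad
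\operatorname{ld}_q(F\oplus_rT)\le(r-q)+\max\{\operatorname{ld}_q(F),\operatorname{ld}_q(T)\}. \tag{2}$$

A *$(q,c)$-block* is a space $\mathbb F^n$ with a computable norm satisfying $\|x\|_q\le\|x\|\le e^c\|x\|_q$.

**Lemma 3.1.** *Suppose we are given $T=\mathbb F^n$ with a computable norm, and rationals $q\in[1,2]$, $c\ge\operatorname{ld}_q(T)$ and $\eta\in(0,1)$. We can compute a $(q,c+\eta)$-block $F$ of dimension $N=\lceil C_0n(2\lg n/\eta)^5\rceil$, and a rational matrix embedding $T$ isometrically in $F$.*

*Proof.* By F3 and a small perturbation, some rational matrix $A:T\to\mathbb F^N$ satisfies

$$\|Ax\|_q<\|x\|_T<e^{c+\eta}\|Ax\|_q\qquad(x\ne0).$$

This condition is c.e., by effective compactness of the Euclidean sphere, so we can search for $A$. Define

$$\|y\|_F=\inf_{x\in T}\big(\|x\|_T+e^{c+\eta}\|y-Ax\|_q\big).$$

The infimum can be restricted to a computably bounded ball, so it is computable. The inequalities for $A$ and the triangle inequality give $\|y\|_q\le\|y\|_F\le e^{c+\eta}\|y\|_q$ and $\|Ax\|_F=\|x\|_T$. ∎

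**Proposition 3.2.** *Let $1<p<2$ be right-c.e., and let $\varepsilon\in(0,1)$ be rational. Then $\ell^p$ is $e^{12\varepsilon}$-isomorphic to a computable Banach space.*

*Proof.* Choose a computable sequence of rationals $2>p_0>p_1>\cdots\to p$ with $p_0-p<\varepsilon$. Put $\tau_k=\varepsilon2^{-k}$ and $r_{-1}=p_0$.

**The data.** At stage $s$ there are levels $0,\dots,m$. Level $k$ consists of a $(q_k,c_k)$-block $F_k$ and an exponent $r_k$, all parameters being rational. Define

$$T_m=F_m,\qquad T_k=F_k\oplus_{r_k}T_{k+1}\quad(k<m),\qquad E_s=T_0 .$$

Let $\sigma$ be the sum of the numbers $\eta$ used so far in applications of Lemma 3.1. We maintain

$$p_s\le q_k\le p_0,\qquad p_s\le r_k\le\min\{r_{k-1},p_s+\tau_k\},\qquad c_k\le r_{k-1}-r_k+2\tau_k+\sigma. \tag{3}$$

These conditions imply

$$\operatorname{ld}_{p_s}(T_k)\le r_{k-1}-p_s+2\tau_k+\sigma. \tag{4}$$

For $k=m$, this follows from $\operatorname{ld}_{p_s}(F_k)\le c_k$. For $k<m$, downward induction gives

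$$\operatorname{ld}_{p_s}(T_{k+1})\le r_k-p_s+\tau_k+\sigma\le2\tau_k+\sigma .$$

Thus both summands of $T_k$ have $\operatorname{ld}_{p_s}$ at most $r_{k-1}-r_k+2\tau_k+\sigma$, and (2) gives (4).

**The construction.** Start with $m=0$, $F_0=\mathbb F$, $q_0=r_0=p_0$ and $c_0=0$. Pass from stage $s$ to stage $s+1$ in two steps.

*(a) Merge or append.* Suppose $r_k-p_{s+1}>\tau_k$ for some $k\le m$, and take the least such $k$. Apply Lemma 3.1 to $T_k$, with $q=p_{s+1}$, with $c$ the right side of (4), and with $\eta=\varepsilon2^{-s}$. The result is the new $F_k$. Set $r_k=p_{s+1}$ and delete the higher levels.

If there is no such $k$, append a level with block $\mathbb F$, parameters $(p_{s+1},0)$ and exponent $p_{s+1}$.

*(b) Refresh.* For each level $k$ with

$$(q_k-p_{s+1})\lg(\dim F_k)>\varepsilon,$$

replace $F_k$ by applying Lemma 3.1 to it with $q=p_{s+1}$, $c=c_k$ and $\eta=\tau_k/i^2$. Here $i$ counts the refreshes of level $k$ in the whole construction, including this one.

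After these steps, (3) holds at stage $s+1$. They also give an isometric embedding $E_s\to E_{s+1}$ with a rational matrix. Let $E$ be the completed direct limit. It is a computable Banach space, because any rational combination of coordinate vectors of the spaces $E_s$ is a rational vector of a single $E_t$.

At all stages,

$$\sigma\le2\varepsilon+\sum_{k\ge0}\sum_{i\ge1}\tau_k/i^2<6\varepsilon,$$

so $c_k\le9\varepsilon$.

**Every level settles.** Suppose the levels below $k$ exist and never change again. Then level $k$ exists from the next stage on. Each merge at level $k$ lowers $r_k$ by more than $\tau_k$, so there are only finitely many such merges.

Suppose infinitely many refreshes of level $k$ follow. Let $n_i$ be the dimension of $F_k$ just before its $i$th refresh. By Lemma 3.1, these dimensions satisfy the hypothesis of Lemma 2.1. But the $i$th refresh lowers $q_k$ by more than $\varepsilon/\lg n_i$, and $q_k$ stays above $p$. This is a contradiction.

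**The limit space.** Now let $F_k,q_k,c_k,r_k$ denote the final values. Since neither step applies at level $k$ at late stages,

$$0\le r_k-p\le\tau_k,\qquad 0\le(q_k-p)\lg(\dim F_k)\le\varepsilon. \tag{5}$$

A vector supported on levels at most $k$ keeps that property, and operations at higher levels do not move it. Hence every vector of every $E_s$ eventually stops moving. Conversely, every finitely supported sequence $(x_k)$ with $x_k\in F_k$ occurs at a late stage and never moves again. So $E$ is the completion of these sequences in the norm of

$$F_0\oplus_{r_0}\big(F_1\oplus_{r_1}(F_2\oplus_{r_2}\cdots)\big).$$

By (1) and (5), replacing every $r_k$ by $p$ increases the norm by a factor between $1$ and $e^{\sum\tau_k}=e^{2\varepsilon}$. Also,

$$e^{-\varepsilon}\|x_k\|_p\le\|x_k\|_{F_k}\le e^{9\varepsilon}\|x_k\|_p .$$

Therefore $E$ is $e^{12\varepsilon}$-isomorphic to $\ell^p$. ∎

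For the other spaces in F1, use Proposition 3.2 for a summand $\ell^p$ and F6 for a summand $L^p$. Replace $\ell^p_n$ and $\oplus_p$ by $\ell^q_n$ and $\oplus_q$, with $q$ rational and close to $p$. This proves (1)⇒(2) of Theorem A.

## 4. Recovering the exponent

By F1, in this section we may take $X$ to be real $\ell^p$ or real $L^p$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and rationals $1<a<p<b$.

If $q_s\in[a,b]$, the ultraproduct of any $L^{q_s}$-spaces is an $L^q$-space, where $q=\lim_{\mathcal U}q_s$. Indeed, it is a Banach lattice in which $\|x+y\|^q=\|x\|^q+\|y\|^q$ for disjoint $x,y$, so the Kakutani representation theorem applies.

The next lemma is a standard consequence of F4.

**Lemma 4.1.** *Let $Y$ be an $L^q$-space with $1<q<\infty$.*

1. *If $X$ embeds quasi-isometrically in $Y$, then $q=p$ or $q<p<2$.*
2. *If there are coarse Lipschitz maps $U:X\to Y$ and $V:Y\to X$ with $\sup_x\|VUx-x\|<\infty$, then $q=p$.*

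*Proof.* A quasi-isometric embedding $U$ gives a bi-Lipschitz embedding $x\mapsto(U(nx)/n)_n$ into the ultrapower $Y_{\mathcal U}$. Part 1 follows from F4 and F2.

In part 2, this embedding has the Lipschitz left inverse

$$(y_n)_n\mapsto\text{weak-}\lim\nolimits_{\mathcal U}V(ny_n)/n .$$

By F4, $\ell^p$ is isomorphic to a complemented subspace of an $L^q$-space. Hence $\ell^{p'}$ embeds in an $L^{q'}$-space, where primes denote conjugate exponents. If $p\ne q$, then F2 gives both $p<2$ and $p'<2$, which is impossible. ∎

### 4.1. Quasi-isometry

We prove (4)⇒(1) of Theorem A. As in [M], we exclude exponents by finite witnesses to non-embeddability.

Let $(M,d,(a_i))$ be a computable metric space with a quasi-isometry $M\to X$ of integer constant $K$. Call a closed rational interval $I\subseteq[a,b]$ *admissible* if, for every $s$, there are $q\in I$ and $y_0=0,y_1,\dots,y_s\in\ell^q_{(s+1)^2}$ such that

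$$d(a_i,a_j)/K-K\le\|y_i-y_j\|_q\le Kd(a_i,a_j)+K\qquad(i,j\le s).$$

For fixed $s$, these are closed computable conditions on a computably bounded box. So non-admissibility is c.e.

If $p\in I$, then $I$ is admissible, because any $s+1$ points of $L^p$ embed isometrically in $\ell^p_{(s+1)^2}$ [Ba]. Conversely, if $I$ is admissible, an ultraproduct of the witnesses embeds $\{a_i\}$ quasi-isometrically in an $L^q$-space with $q\in I$. The same is then true of $X$. By Lemma 4.1, $q=p$ or $q<p<2$.

Thus a rational $c\in(a,b)$ exceeds $p$ exactly when $[c,b]$ is not admissible. Hence $p$ is right-c.e. If $p>2$, then also $c<p$ exactly when $[a,c]$ is not admissible, so $p$ is computable.

The implications (2)⇒(3)⇒(4) are immediate. **This proves Theorem A.** ∎

### 4.2. Uniform and coarse equivalence

Now let $f:M\to X$ be a uniform homeomorphism or a coarse equivalence, where $(M,d,(a_i))$ is computable. Put $x_i=f(a_i)$. Let $\Lambda=2\Gamma^2$ if $p>2$, and $\Lambda=1$ otherwise.

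There are positive rationals $\alpha,R_1,\beta,R_2,\gamma$ such that every point of $X$ is within $\alpha$ of some $x_i$, and

$$\begin{aligned}
\|x_i-x_j\|\le3\alpha&\ \Longrightarrow\ d(a_i,a_j)<R_1\ \Longrightarrow\ \|x_i-x_j\|\le\beta,\\
\|x_i-x_j\|\le\Lambda\beta&\ \Longrightarrow\ d(a_i,a_j)\le R_2\ \Longrightarrow\ \|x_i-x_j\|\le\gamma .
\end{aligned} \tag{6}$$

In the coarse case, choose them in the listed order. In the uniform case, choose them in reverse order.

**Proposition 4.2.** *The exponent $p$ is $\Delta^0_2$.*

*Proof.* Join $i$ and $j$ by an edge when $d(a_i,a_j)<R_1$. This is a c.e. graph. Let $\delta$ be its path metric, and let $\delta_s$ be the possibly infinite path metric using the first $s$ enumerated edges. Subdividing a segment into pieces of length at most $\alpha$ and using (6) gives

$$\|x_i-x_j\|/\beta\le\delta(i,j)\le\|x_i-x_j\|/\alpha+1. \tag{7}$$

Fix an integer $K>\beta+1/\alpha+3$. Let $Z_N=(N^{-1}\mathbb Z\cap[-N,N])^N$. An *$s$-certificate* for a closed rational interval $I\subseteq[a,b]$ consists of a rational $q\in I$, an integer $N\ge1$, and maps $u:\{0,\dots,s\}\to Z_N$ and $v:Z_N\to\mathbb N$ satisfying, for all arguments,

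$$\begin{aligned}
\|u(i)-u(j)\|_q&<K\delta_s(i,j)+K,\\
\delta(v(z),v(z'))&<K\|z-z'\|_q+K,\\
\delta(v(u(i)),i)&<K .
\end{aligned}$$

Since $\delta$ is approximable from above, having an $s$-certificate for every $s$ is a $\Pi^0_2$ property of $I$. We show that it is equivalent to $p\in I$.

Suppose $p\in I$. Then $p$ is interior to $I$, being irrational. Approximation by finitely supported vectors or simple functions gives, for large $N$, a linear isometric embedding $J:\ell^p_N\to X$ such that each of $x_0,\dots,x_s$ is within $1$ of $J(Z_N)$. Choose $u$ and $v$ with

$$\|Ju(i)-x_i\|\le1,\qquad\|x_{v(z)}-Jz\|\le\alpha .$$

By (7), the three strict inequalities hold with exponent $p$. They therefore hold with a nearby rational $q\in I$.

Conversely, choose certificates $(q_s,N_s,u_s,v_s)$ for all $s$. Extend $v_s$ to $\ell^{q_s}_{N_s}$ by rounding each coordinate to a nearest grid value. Rounding increases distances by at most $1$. Let $Y=\prod_{\mathcal U}\ell^{q_s}_{N_s}$, an $L^q$-space with $q\in I$. Fix a representative $(y_s)$ of each $y\in Y$, and put

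$$U(i)=(u_s(i)-u_s(0))_s,\qquad V(y)=\text{weak-}\lim\nolimits_{\mathcal U}\,x_{v_s(y_s+u_s(0))}.$$

For each pair $i,j$, we have $\delta_s(i,j)=\delta(i,j)$ for large $s$. The certificate inequalities and (7) now show that these sequences are bounded, that $U:(\mathbb N,\delta)\to Y$ and $V:Y\to X$ are coarse Lipschitz, and that $\sup_i\|VU(i)-x_i\|<\infty$. Precompose $U$ with a map sending each $x\in X$ to an index $i$ with $\|x-x_i\|\le\alpha$. Lemma 4.1 then gives $p=q\in I$.

Applying this to $[a,c]$ and $[c,b]$ shows that both rational cuts of $p$ are $\Pi^0_2$. They are complementary, so $p$ is $\Delta^0_2$. ∎

**Proposition 4.3.** *If $p>2$, then $p$ is left-c.e.*

*Proof.* Let $4\mid m$. In $\mathbb Z_m^n$, call the pairs $(z,z+\zeta)$ with $\zeta\in\{-1,0,1\}^n$ *short*, and the pairs $(z,z+\frac m2e_j)$ *long*. Say that $(m,n)$ is *realized* if some map $\mathbb Z_m^n\to\{a_i\}$ sends all short pairs to distance less than $R_1$ and all long pairs to distance greater than $R_2$. The set of realized pairs is c.e.

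Suppose $(m,n)$ is realized. By (6), composing with $f$ gives a map into $X$ with short distances at most $\beta$ and long distances greater than $2\Gamma^2\beta$. The triangle inequality forces $m\ge\Gamma$.

If $n\ge m^p$, restrict this map to $n'=\lfloor(m/\Gamma)^p\rfloor\ge\frac12(m/\Gamma)^p$ coordinates. By F5, some long distance has $p$th power at most

$$\Gamma^pm^p\beta^p/n'\le2\Gamma^{2p}\beta^p,$$

a contradiction. So every realized pair has $n<m^p$.

In the other direction, take $A>\gamma+2\alpha$ and consider

$$z\mapsto A\big(\cos(2\pi z_j/m),\ \sin(2\pi z_j/m)\big)_{j\le n}\in\ell^p_{2n}\subseteq X .$$

Long distances are at least $A$, and short distances are at most $2\pi A(2n)^{1/p}/m$. The latter is at most $\alpha$ when $n\le cm^p$, for a constant $c>0$. Replace each image by some $x_i$ within $\alpha$ of it. By (6), $(m,n)$ is realized.

Hence $p=\sup\{\log n/\log m:(m,n)\text{ is realized}\}$, which is left-c.e. ∎

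This proves that each of (3) and (4) implies (1) in Theorem B.

## 5. Uniform and coarse copies

It remains to prove (1)⇒(2) of Theorem B. We use real scalars.

For nonnegative functions $D,D'$ on the same set, write $D\sim D'$ if along every sequence $D\to0$ exactly when $D'\to0$, and $D$ is bounded exactly when $D'$ is. This relation respects sums, and $D\sim D^c$ for $c>0$.

Say that a Banach space has *property (U)* if there are a dense sequence $(z_i)$ in it and a computable pseudometric $d$ on $\mathbb N$ with

$$d(i,j)\sim\|z_i-z_j\| .$$

Then $i\mapsto z_i$ extends to a bijection from the metric completion that is both a uniform homeomorphism and a coarse equivalence. Property (U) is invariant under linear isomorphism.

### 5.1. Three lemmas

**Lemma 5.1.** *Let $q,q_k\ge1$ satisfy $|q_k-q|\le2^{-k}$. Then $\sum_kt_k^{q_k}\sim\sum_kt_k^q$ on finitely supported nonnegative sequences.*

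*Proof.* Let $u,v\ge1$ with $|u-v|\le2^{-k}$, and let $0<\delta<1$. Considering separately $t\le\delta2^{-k}$, then $\delta2^{-k}<t\le1$, then $t>1$, gives

$$t^u\le\delta2^{-k}+2t^v/\delta+t^{2v}.$$

Thus the two sums $S,S'$, in either order, satisfy $S\le2\delta+2S'/\delta+(S')^2$. ∎

The next lemma does not require the errors to be summable at a computable rate.

**Lemma 5.2.** *Let $A_0\subseteq A_1\subseteq\cdots$ be effectively given finite sets with union $\mathbb N$, carrying uniformly computable pseudometrics $\rho_s$. Suppose $e^{-\eta_s}\rho_s\le\rho_{s+1}\le e^{\eta_s}\rho_s$ on $A_s$, where $(\eta_s)$ is a computable nonnegative sequence with finite sum. Then $\lim_s\rho_s$ is bi-Lipschitz equivalent to a computable pseudometric.*

*Proof.* Put $K_s=\exp(\sum_{t<s}\eta_t)$. We construct compatible pseudometrics $d_s$ on $A_s$ with $K_s^{-1}\rho_s\le d_s\le K_s\rho_s$, starting with $d_0=\rho_0$.

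In the complete graph on $A_{s+1}$, give edges inside $A_s$ length $d_s$ and all other edges length $K_{s+1}\rho_{s+1}$. Let $d_{s+1}$ be the shortest-path distance. All edge lengths lie between $K_{s+1}^{-1}\rho_{s+1}$ and $K_{s+1}\rho_{s+1}$, so the required bounds hold. An excursion outside $A_s$ cannot shorten a path between points of $A_s$, because $K_{s+1}\rho_{s+1}\ge d_s$ there. Hence $d_{s+1}$ extends $d_s$. Take the union of the $d_s$. ∎

We also need a quantitative version of Kahane's helix [K]. The proof uses Assouad's method of adding widely separated scales [As]; compare [GK].

**Lemma 5.3.** *Fix rationals $1<a<b$. Given rationals $a\le q<r\le b$ and $0<\eta\le1$, we can compute a map $\psi:\mathbb R\to\mathbb R^n$ with $\psi(0)=0$ such that*

$$e^{-\eta}|t-t'|^q\le\|\psi(t)-\psi(t')\|_r^r\le e^\eta|t-t'|^q,\qquad n\le C\eta^{-3}(r-q)^{-6}.$$

*Here $C$ depends only on $a$ and $b$.*

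*Proof.* All implicit constants depend only on $a$ and $b$. Put $\alpha=q/r$, $\beta=\min\{\alpha,1-\alpha\}\ge(r-q)/b^2$, and

$$g(w)=e^{-\alpha w}|\exp(\mathrm ie^w)-1|\le2e^{-\beta|w|}.$$

Integration over $[0,1]$ shows that $J=\int_{\mathbb R}g^r$ is bounded below by a positive constant. The total variation of $g^r$ is $O(1)$. Indeed, on $w\ge0$ its derivative is $O(e^{(1-a)w})$. On $w\le0$ it is the product of two monotone functions with values in $[0,1]$, namely $e^{(r-q)w}$ and $(\sin(e^w/2)/(e^w/2))^r$.

Let $m\ge\beta^{-2}$ be an integer. For $u\in\{j/m:0\le j<m^2\}$, define the computable function

$$W_u(t)=\sum_{w\in u+m\mathbb Z}e^{-\alpha w}\big(\exp(\mathrm ie^wt)-1\big).$$

If $|t-t'|=e^{-v}$, the term indexed by $w$ in $W_u(t)-W_u(t')$ has modulus $|t-t'|^\alpha g(w-v)$. Exactly one value $w_u=w-v$ lies in $[-m/2,m/2)$. The other terms total at most $8e^{-\sqrt m/2}|t-t'|^\alpha$ in modulus. As $u$ varies, the $w_u$ form a grid of mesh $1/m$ in $[-m/2,m/2)$. Therefore

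$$\begin{aligned}
\frac1m\sum_u|W_u(t)-W_u(t')|^r
&=|t-t'|^q\Big(\frac1m\sum_ug(w_u)^r+O(me^{-\sqrt m/2})\Big)\\
&=|t-t'|^q\big(J+O(1/m)\big).
\end{aligned}$$

The last step uses the variation bound and the exponential bound on $g$.

Replace each complex coordinate $z$ by the $m$ real coordinates $\operatorname{Re}(e^{2\pi\mathrm il/m}z)$, $0\le l<m$. The average of their absolute $r$th powers is $|z|^r(\kappa+O(1/m))$, where $\kappa=\int_0^1|\cos2\pi x|^r\,dx$. Multiplying by $(m^2J\kappa)^{-1/r}$ gives a map into $\mathbb R^{m^3}$ with relative error $O(1/m)$. Take $m=\lceil C'\eta^{-1}(r-q)^{-2}\rceil$ with $C'$ a sufficiently large integer. ∎

**Markers.** Both constructions below use a *model* that changes with the stage. Finitely many numbered *markers* occupy positions in the current model, starting with one at the origin. Fix a computable list of all finite codes for positions with rational data. At the end of stage $s$, we place a new marker at each of the first $s$ codes that describes a position in the current model.

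### 5.2. A radial construction

This construction uses more accurate exponents at larger radii. The idea of doing so with Mazur maps goes back to Ribe [R].

**Proposition 5.4.** *Let $Y$ be $\ell^p$ or $L^p$, and put $\bar p=\max\{p,2\}$. If $1<p<2$ is $\Delta^0_2$, or $p>2$ is left-c.e., then $Y\oplus\ell^{\bar p}$ has property (U).*

*Proof.* Choose rationals $1<a<b$ with $b>2$, and a computable sequence of rationals $p_s\in(a,b)$ converging to $p$. If $p<2$, take all $p_s<2$. If $p>2$, take $2<p_0<p_1<\cdots$. Put $\bar p_s=\max\{p_s,2\}$, a nondecreasing sequence.

**The model.** Let $\Theta$ consist of the finitely supported rational unit vectors of $\ell^1$, or the rational dyadic step functions of norm one in $L^1$, according to $Y$. Write $\theta^{1/r}=\operatorname{sgn}(\theta)|\theta|^{1/r}$. Let $\lambda_k(t)$ be the length of $[0,t]\cap I_k$, where $I_k=[2^k-1,2^{k+1}-1]$.

Level $k\ge0$ has exponents $r_k,q_k$ and a dimension $n_k$. Initially these are $p_0,\bar p_0,1$. A position is a triple $(t,\theta,h)$, where $t\ge0$ is rational, $\theta\in\Theta$, and $h=(h_k)$ is finitely supported with $h_k\in\mathbb R^{n_k}$. For two positions put

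$$D_k=\big\|\lambda_k(t)\theta^{1/r_k}-\lambda_k(t')(\theta')^{1/r_k}\big\|_{r_k}^{r_k}+\|h_k-h_k'\|_{q_k}^{q_k},\qquad D=\sum_kD_k .$$

All exponents are at most $b$, so $D^{1/b}$ is a pseudometric.

**Stage $s\ge1$.** Perform the following two steps, and then add markers.

*(a) Reset.* Suppose $|r_k-p_s|>2^{-k-1}$ for some $k\le s$, and take the least such $k$. Use a common finite support or partition for the current functions $\theta$. On pairs of markers $i,i'$, the tail $\sum_{j\ge k}D_j$ is then a finite sum of terms $|\xi(i)-\xi(i')|^r$ with $r\le\bar p_s$. Each $\xi$ is a coordinate of $h_j$ or a weighted coordinate of $\lambda_j(t)\theta^{1/r_j}$.

Apply Lemma 5.3 to each $\xi$, with target exponent $\bar p_s$ and $\eta=2^{-s}$. Use the identity map when $r=\bar p_s$. Concatenate the results to form the new $h_k$, which determines the new $n_k\ge1$.

Replace each $t$ by $\min\{t,2^k-1\}$. Set $h_j=0$ and $n_j=1$ for $j>k$. Set $r_j=p_s$ and $q_j=\bar p_s$ for $j\ge k$. The terms $D_j$ with $j<k$ are unchanged, and the tail changes by a factor in $[e^{-\eta},e^\eta]$.

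*(b) Refresh.* For each $k\le s$ with $(\bar p_s-q_k)\lg n_k>2^{-k}$, apply Lemma 5.3 to every coordinate of $h_k$ and set $q_k=\bar p_s$. Use $\eta=2^{-k}/i^2$ for the $i$th refresh of level $k$.

The numbers $\eta$ used in the whole construction have finite sum. By Lemma 5.2, the limit of $D^{1/b}$ on the markers is bi-Lipschitz equivalent to a computable pseudometric $d$.

**Every level settles.** Once there are no more resets below $k$, and $|p_s-p|<2^{-k-2}$ permanently, there is at most one more reset at $k$. After that, the $i$th refresh multiplies $n_k$ by at most $C_k(i\lg n_k)^6$ and raises $q_k$ by more than $2^{-k}/\lg n_k$. By Lemma 2.1, there are only finitely many such refreshes. The final parameters satisfy

$$|r_k-p|\le2^{-k-1},\qquad0\le(\bar p-q_k)\lg n_k\le2^{-k}. \tag{8}$$

A marker with $t\le2^k-1$ and $h_j=0$ for all $j\ge k$ keeps these properties, and operations at levels $j\ge k$ do not move it. Hence every marker has a final position, and every rational position of the final model is permanently occupied. The associated points $(t\theta^{1/p},h)$ are dense in $Y\oplus\ell^{\bar p}$.

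**Comparison with the norm.** By (1), (8) and Lemma 5.1,

$$\sum_k\|h_k-h'_k\|_{q_k}^{q_k}\sim\|h-h'\|_{\bar p}.$$

It remains to treat the radial terms. Assume $t\ge t'$, and put $u_q=\|\theta^{1/q}-(\theta')^{1/q}\|_q\le2$. For unit vectors $y,y'$ and $A\ge B\ge0$, the triangle inequality gives

$$\tfrac13\big(A-B+B\|y-y'\|\big)\le\|Ay-By'\|\le A-B+B\|y-y'\| .$$

Put $\mu_k=\lambda_k(t)-\lambda_k(t')$ and $\nu_k=\lambda_k(t')\le2^k$, and define

$$e_k=\mu_k+\nu_ku_{r_k},\qquad f_k=\mu_k+\nu_ku_p,\qquad\delta=\sum_kf_k=t-t'+t'u_p .$$

It suffices to show that $\sum_ke_k^{r_k}\sim\delta$.

The standard Mazur map estimates [BL, §9.1] give $u_q\le2b\,u_r$ and $u_r\le2u_q^{q/r}$ for $1\le q\le r\le b$. With $\kappa=2^{-k-1}$, (8) therefore yields

$$u_{r_k}\le4b\,u_p^{1-\kappa},\qquad u_p\le4b\,u_{r_k}^{1-\kappa}.$$

Let $\omega(x)=\max\{x,\sqrt x\}$. Since $\nu_k^\kappa\le2$, we have $\nu_ku^{1-\kappa}\le2\omega(\nu_ku)$. Thus, with $C$ independent of $k$,

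$$e_k\le C\omega(f_k),\qquad f_k\le C\omega(e_k).$$

The intervals $I_k$ cut any bounded interval into at most two end pieces and full pieces of geometrically increasing length. So the lengths $l_k$ of the pieces satisfy $\sum l_k^c\le C_c(\max l_k)^c$ for every $c>0$. Applying this to $[t',t]$ and $[0,t']$ gives $\sum f_k^c\le C_c'(\max f_k)^c$. Consequently,

$$\sum_ke_k^{r_k}\le C'(\delta^{1/2}+\delta^b),\qquad\delta\le C'\omega(\max_ke_k).$$

These inequalities give $\sum_ke_k^{r_k}\sim\delta$. Hence $d$ witnesses property (U). ∎

By F1, Proposition 5.4 covers $L^p$ in both ranges, and $\ell^p$ for $p>2$. For $\ell^p$ with $p<2$, the summand $\ell^2$ cannot be absorbed, so we need another model.

### 5.3. The space $\ell^p$ for $p<2$

We build a Hilbertian metric in which a whole tail can be replaced by one Euclidean block without changing any distance.

Take nonzero finite-dimensional Euclidean spaces $H_j$ and exponents $q_j\in[1,2]$, for $j\ge0$. Put

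$$\varphi_j(u)=1-\exp(-|u|^{q_j})\le\min\{1,|u|\}.$$

By Schoenberg's theorem [BL, Chapter 8], $\exp(-|u|^{q_j})$ is positive definite. Hence there is a map $\Phi_j$ from $H_j$ into a Hilbert space with

$$\Phi_j(0)=0,\qquad\|\Phi_j(u)-\Phi_j(v)\|^2=\varphi_j(u-v).$$

For a finitely supported $x=(x_j)$ with $x_j\in H_j$, set $w_j(x)=0$ and $\Psi_j(x)=0$ beyond its support. Define, by downward recursion,

$$\Psi_j(x)=\big(x_j,\sqrt{w_{j+1}(x)}\,\Phi_j(x_j)\big),\qquad
w_j(x)=\min\Big\{1,\Big(\sum_{i\ge j}\|\Psi_i(x)\|^2\Big)^{1/2}\Big\},$$

where pairs carry the Hilbert direct-sum norm. Finally, put

$$d(x,y)^2=\sum_j\|\Psi_j(x)-\Psi_j(y)\|^2 .$$

**Lemma 5.5.** $d(x,y)\sim\sum_j|x_j-y_j|^{q_j}$.

*Proof.* We have $w_j(x)=G_j(w_{j+1}(x),x_j)$, where

$$G_j(w,u)=\min\Big\{1,\sqrt{w^2+w\varphi_j(u)+|u|^2}\Big\}.$$

The radicand is $(w+\varphi_j(u)/2)^2$ plus a nonnegative term independent of $w$. So $G_j$ is $1$-Lipschitz in $w$, and $G_j(w,u)\ge\min\{1,w+\varphi_j(u)/2\}$. It follows that

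$$w_i(x)<1\quad\Longrightarrow\quad\sum_{j\ge i}|x_j|^2\le1\quad\text{and}\quad\sum_{j\ge i}\varphi_j(x_j)\le2w_i(x). \tag{9}$$

In particular, the sum of $\varphi_j(x_j)$ over all $j$ with $w_{j+1}(x)<1$ is at most $3$.

Given $x,y$, put

$$m_j=\max\{w_j(x),w_j(y)\},\qquad\sigma_j=|w_j(x)-w_j(y)|,\qquad\sigma=\sup_j\sigma_j .$$

Then $\sigma\le\min\{1,d(x,y)\}$. Define also

$$v_j(u)=\big(u,\sqrt{m_{j+1}}\,\Phi_j(u)\big),\qquad\epsilon_j=\|v_j(x_j)-v_j(y_j)\|,\qquad Q=\sum_j\epsilon_j^2 .$$

*Step 1: $d\sim Q$.* Suppose $w_{j+1}(x)\ge w_{j+1}(y)$. Then $\Psi_j(x)-\Psi_j(y)$ differs from $v_j(x_j)-v_j(y_j)$ by a vector of squared norm at most $\sigma\varphi_j(y_j)$. This vector vanishes unless $w_{j+1}(y)<1$. The other case is symmetric, so

$$|d(x,y)-\sqrt Q|\le\sqrt{6\sigma}. \tag{10}$$

Thus $d$ and $Q$ are bounded together, and $d\to0$ implies $Q\to0$. For the converse it suffices to show that $Q\to0$ implies $\sigma\to0$.

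Fix $0<\delta<1$, and let $J\ge0$ be least with $m_{J+1}<\delta$. Then $\sigma_j<\delta$ for $j>J$. Since $G_j$ is $1$-Lipschitz in its first variable,

$$\sigma_j\le\sigma_{j+1}+|G_j(m_{j+1},x_j)-G_j(m_{j+1},y_j)| .$$

Here $G_j(m_{j+1},u)=\min\{1,(m_{j+1}^2+\|v_j(u)\|^2)^{1/2}\}$. So the last term is always at most $\epsilon_j$. For $j<J$ we have $m_{j+1}\ge\delta$, and it is also at most $\epsilon_j(2\|v_j(x_j)\|+\epsilon_j)/(2\delta)$.

Fix $i\le J$ with $\sigma_i>0$. By symmetry, assume $w_i(x)<1$. Then (9) gives $\sum_{j\ge i}\|v_j(x_j)\|^2\le3$. Summing from $i$ to $J$ and applying Cauchy–Schwarz gives

$$\sigma_i\le\delta+\sqrt Q+\frac{2\sqrt{3Q}+Q}{2\delta}.$$

This bound therefore holds for $\sigma$. Since $\delta$ is arbitrary, Step 1 follows.

*Step 2: removing the weights.* Let

$$P=\sum_j\big(|x_j-y_j|^2+\varphi_j(x_j-y_j)\big).$$

Clearly $Q\le P$. With $\delta$ and $J$ as above, the terms $\varphi_j(x_j-y_j)$ with $j<J$ total at most $Q/\delta$. The term $j=J$ is at most $|x_J-y_J|\le\sqrt Q$. For $j>J$, use $\varphi_j(x_j-y_j)\le2\varphi_j(x_j)+2\varphi_j(y_j)$ and (9). We obtain

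$$P\le Q+Q/\delta+\sqrt Q+8\delta .$$

Hence $P\sim Q$.

Finally, let $S=\sum_j|x_j-y_j|^{q_j}$. Separating the terms with $|x_j-y_j|\le1$ from the others gives $S/2\le P\le2S+2S^2$. So $P\sim S$. ∎

**Proposition 5.6.** *If $1<p<2$ is $\Delta^0_2$, then $\ell^p$ has property (U).*

*Proof.* Choose a computable sequence of rationals $p_s\in(1,2)$ converging to $p$. Use the model just defined, starting with $H_j=\mathbb R$ and $q_j=p_0$ for all $j$. The identity

$$2\langle\Phi_j(u),\Phi_j(v)\rangle=\varphi_j(u)+\varphi_j(v)-\varphi_j(u-v)$$

shows that the weights, the inner products of the vectors $\Psi_j$, and the distances are computable from the positions.

At stage $s$, suppose $|q_k-p_s|>2^{-k}$ for some $k\le s$, and take the least such $k$. Let $n$ be the number of markers. Compute the Gram matrix of their tail vectors $(\Psi_j(x))_{j\ge k}$, and then its positive semidefinite square root. The square root is computable by polynomial approximation of $\sqrt{\cdot}$. Its rows are vectors in $\mathbb R^n$ with the same Gram matrix.

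Set $H_k=\mathbb R^n$, and let each marker's row be its new $x_k$. Set $H_j=\mathbb R$ and $x_j=0$ for $j>k$, and set $q_j=p_s$ for $j\ge k$.

Now $w_{k+1}=0$ at every marker, so the new tail vector is just $x_k$. The norms and mutual distances of the tails are therefore unchanged. Hence $w_k$ is unchanged, and so are all $\Psi_j$ with $j<k$. The move preserves $d$ exactly.

After this move, if there is one, add markers as usual. Since distances never change, $d$ is a computable pseudometric on the markers.

As with the resets in Proposition 5.4, each level changes finitely often. The final exponents satisfy $|q_k-p|\le2^{-k}$. A marker supported below level $k$ stays so supported and is not moved by operations at levels at least $k$. Thus every marker settles, and the final positions are dense in $(\sum_jH_j)_p$.

By Lemmas 5.5 and 5.1, $d$ witnesses property (U) for this space. By F1, it is isomorphic to $\ell^p$. ∎

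Propositions 5.4 and 5.6, together with F1, prove (1)⇒(2) of Theorem B. Condition (2) implies (3) and (4), and each of these implies (1) by Section 4.2. **This proves Theorem B.** ∎
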